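# A short proof of the Franks–Handel theorem on periodic points of Hamiltonian surface diffeomorphisms

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a non-trivial Hamiltonian diffeomorphism of a closed surface, with at least three fixed points if the surface is a sphere, has periodic points of every sufficiently large period. The only theorem of surface dynamics that we assume is Brouwer's lemma on planar homeomorphisms.

## 1. Introduction

Let $S$ be a closed connected oriented surface with an area form $\omega$. As in [FH], an $\omega$-preserving diffeomorphism is *Hamiltonian* if it is joined to the identity by an isotopy of zero flux, that is, one under which every loop sweeps out signed area zero. The diffeomorphism need only be $C^1$. "Period" means least period.

**Theorem.** *Let $F\neq\mathrm{id}$ be a Hamiltonian diffeomorphism of $S$. If $S=S^2$, assume that $F$ has at least three fixed points. Then $F$ has a periodic point of period $q$ for every sufficiently large $q$.*

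This contains the main theorem of Franks and Handel [FH, Theorem 1.1], which says that the periods are unbounded. It also contains their Theorem 1.4, which gives all large periods for some iterate of $F$.

**Previous proofs.** Franks [Fr2] obtained infinitely many periodic points on the sphere. The proof in [FH] uses the Nielsen–Thurston classification, Handel's homotopy Brouwer theory [Ha2], prime ends and generalized Poincaré–Birkhoff theorems. Le Calvez [L2] extended the result to homeomorphisms, using his equivariant foliated version of Brouwer's translation theorem [L1]. In genus at least two, Guihéneuf, Le Calvez and Passeggi [GLP] prove a more general statement from [L1] and the forcing theory of Le Calvez and Tal [LT]. Floer theory gives infinitely many periodic points [Hi, Gi, CKRTZ], but that conclusion says nothing about periods when the fixed point set is infinite.

**What is new.** Our contribution is the proof, which assumes none of these results. Its main new ingredient is a direct construction of an equivariant Lyapunov function for a fixed point free map of the plane with zero flux (§3). This replaces the foliation theorem, and we use it twice. It gives a Poincaré–Birkhoff theorem in a few lines (§4), and it produces the twist to which that theorem applies (§5). In §§6–7 we remove fixed points from $S$ to obtain the twist, and then put one back. We do not treat homeomorphisms.

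**What is assumed.** We use elementary surface topology, Sard's theorem, Poincaré recurrence, Birkhoff's ergodic theorem, and the following.

**Brouwer's lemma** ([Br]; see [Fa] for a short proof). *An orientation preserving homeomorphism of the plane that has a periodic point has a fixed point.*

**Sources of ideas.** Maximal free discs go back to the proofs of the translation theorem by Kerékjártó and Terasaka. Closing a chain of free discs by a perturbation is due to Franks [Fr1]. Building Lyapunov functions from chains is Conley's method [Co]; see [FKLZ] for Lyapunov 1-forms. Our function plays the role of the gradient-like foliations of [L1]. That crossing recurrent orbits force periodic orbits is a theme of [FH], and the last step of §5 is an elementary form of the forcing argument of [LT]. Section 6 is a simple substitute for maximal isotopies [Ja, BCL, HLS] and uses a local observation of Handel [Ha1].

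## 2. Flux

Let $P$ be a surface diffeomorphic to $\mathbb R^2$, with an area form $\omega=d\theta$. Let $f,g$ be commuting $\omega$-preserving diffeomorphisms of $P$. Choose a point $x$ and piecewise $C^1$ paths $\tau$ from $x$ to $fx$ and $\sigma$ from $x$ to $gx$. Put
$$\Phi(f,g)=\int_{\sigma+g\tau-f\sigma-\tau}\theta .$$
This is the signed area enclosed by a quadrilateral, so it is independent of $\theta$. It is independent of $\sigma$ and $\tau$ because $f$ and $g$ preserve area. It is independent of $x$ because, for a path $\rho$ from $x'$ to $x$, the paths $\rho+\sigma-g\rho$ and $\rho+\tau-f\rho$ give the same chain. Clearly $\Phi$ is antisymmetric, and gluing quadrilaterals shows that it is additive in each variable.

An **exact system** $(P,G,f)$ consists of:

- a group $G$ of smooth $\omega$-preserving diffeomorphisms acting freely and properly discontinuously on $P$;
- an $\omega$-preserving diffeomorphism $f$ that commutes with every $g\in G$ and satisfies $\Phi(f,g)=0$.

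For example, if $S\ne S^2$, lifting an isotopy of zero flux to the universal cover gives an exact system. Indeed, $\pm\Phi(\tilde F,g)$ is the area swept out by a loop representing $g$.

An *$f$-curve* is the image of an injective piecewise $C^1$ map $\lambda:\mathbb R\to P$ with $\lambda(t+1)=f\lambda(t)$.

**Lemma 1.** *Suppose $\Phi(f,g)=0$. Let $O$ be a connected open set on which $f$ generates a free, properly discontinuous $\mathbb Z$-action. If $\Lambda$ is an $f$-curve and $\Lambda\cup g\Lambda\subset O$, then $\Lambda\cap g\Lambda\ne\emptyset$.*

*Proof.* Otherwise $\Lambda$ and $g\Lambda$ project to disjoint simple closed curves in the connected surface $O/\langle f\rangle$. Join them by a simple piecewise smooth arc that meets them only at its ends. Lift it to an arc $\sigma$ from $x\in\Lambda$ to $x'\in g\Lambda$. The disjoint arcs $\sigma$ and $f\sigma$, together with $[x,fx]\subset\Lambda$ and $[x',fx']\subset g\Lambda$, form a Jordan curve. The integral of $\theta$ around it is therefore nonzero. Sliding $x'$ to $gx$ along $g\Lambda$, and prolonging $\sigma$ accordingly, does not change this integral. So it equals $\Phi(f,g)=0$, a contradiction. ∎

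## 3. A Lyapunov function

**Proposition 2.** *Let $(P,G,f)$ be an exact system in which $f$ has no fixed point. Then there are a smooth function $\phi:P\to\mathbb R$ and a homomorphism $\xi:G\to\mathbb R$ such that*
$$\phi\circ f>\phi,\qquad \phi\circ g=\phi+\xi(g)\quad(g\in G).$$
*Moreover, $P/G$ is not compact.*

*Proof.* Lift a complete Riemannian metric from $P/G$ to $P$, and set
$$r(w)=\min_{y\in P}\max\{d(w,y),\,d(w,fy)\}.$$
This function is positive, continuous and $G$-invariant. The open ball $D_w$ with centre $w$ and radius $r(w)$ satisfies $fD_w\cap D_w=\emptyset$.

Write $w\to w'$ if $fD_w\cap D_{w'}\ne\emptyset$. This relation is $G$-invariant and open in $P\times P$. Since each ball is a neighbourhood of its centre,
$$f^{-1}y\to w\to fy\qquad\text{for all }y\in\overline{D_w}.\tag{1}$$
In particular $w\to fw$.

**Step 1: the relation has no cycles.** Suppose $w_1\to\dots\to w_n\to w_1$ is a shortest cycle, with indices taken modulo $n$. Write $D_i=D_{w_i}$, and choose $x_i\in D_i$ with $fx_i\in D_{i+1}$. Neither $x_i$ nor $fx_{i-1}$ lies in a ball $D_j$ with $j\ne i$. Otherwise $w_j\to w_{i+1}$ or $w_{i-1}\to w_j$ would give a shorter cycle.

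Put $\rho_i=r(w_i)-d(w_i,\cdot)$ and
$$V_i=\{\rho_i>0\text{ and }\rho_i>\rho_j\text{ for all }j\ne i\}\subset D_i .$$
These open sets are disjoint, and $V_i$ contains $x_i$ and $fx_{i-1}$. Each $V_i$ is connected: along a minimizing geodesic towards $w_i$, the function $\rho_i$ increases at unit speed and the others increase at most at that speed.

Hence there is an orientation preserving homeomorphism $h$, supported in $\bigcup V_i$ and preserving each $V_i$, with $h(fx_{i-1})=x_i$. The map $hf$ has a periodic point. It has no fixed point, since $f$ has none and $fV_i\cap V_i=\emptyset$. This contradicts Brouwer's lemma.

**Step 2: each ball gives an $f$-curve.** The sets $f^nD_w$ are pairwise disjoint. Indeed, if $y,f^ny\in D_w$ with $n\geq2$, then (1) gives a cycle $w\to fy\to\dots\to f^{n-1}y\to w$.

Let $x$ realize the minimum defining $r(w)$. Both $x$ and $fx$ lie in $\overline{D_w}$. Neither lies in $D_w$, since $fD_w\cap D_w=\emptyset$. Minimizing geodesics from $w$ to these two points meet only at $w$. They form a simple arc $\tau_w$ from $x$ to $fx$ with interior in $D_w$. Thus $\Lambda_w=\bigcup_n f^n\tau_w$ is an $f$-curve.

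**Step 3: a finiteness property.** Fix $z\in P$. Let $A$ be the open set of endpoints of chains $z\to\dots\to w$ of positive length. Then $fz\in A$, and $z\notin A$ by Step 1. By openness of the relation, $w\in\overline A$ and $w\to w'$ imply $w'\in A$. In particular $f\overline A\subset A$. Put
$$E=\partial A\cup\{z\},\qquad N=f^{-1}A\setminus f\overline A .$$
Every successor of a point of $E$ lies in $A$, and no predecessor of a point of $E$ lies in $\overline A$. Therefore
$$w\in E\ \text{ and }\ f^{-1}y\to w\to fy\quad\Longrightarrow\quad y\in N.\tag{2}$$
By (1), it follows that $\overline{D_w}\subset N$ for all $w\in E$.

We have $f^nN\cap N=\emptyset$ for $|n|\ge2$. So $f$ acts freely and properly discontinuously on the open set $\bigcup_n f^nN$. Let $O$ be the component of this set that contains $\overline{D_z}$. It contains $\tau_z$, so $fO=O$.

*Claim. For each compact $K\subset P$, only finitely many $g\in G$ satisfy $gK\cap E\cap O\neq\emptyset$.*

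It suffices to prove this for some neighbourhood $V$ of an arbitrary point $w$. By (1), openness and compactness, we can choose $V\subset D_w$ so that
$$f^{-1}y\to w'\to fy\qquad\text{for all }w'\in V,\ y\in\overline{D_w}.$$
Suppose $gV$ meets $E\cap O$. Then $g\overline{D_w}\subset N$ by (2), and $g\overline{D_w}\subset O$ by connectedness. Hence $g\Lambda_w\subset O$.

If $g'$ is another such element, Lemma 1 shows that $g'\tau_w$ meets $f^ng\tau_w$ for some $n$. Since $g\tau_w$ and $g'\tau_w$ lie in $N$, we have $|n|\le1$. For fixed $g$, proper discontinuity leaves only finitely many $g'$. This proves the claim.

**Step 4: summation.** Let $\Sigma\subset N$ be the union of the open balls with centre $w\in E$ and radius $\min(1,r(w))$. The closed set $C=(\overline A\setminus\Sigma)\cup\{fz\}$ satisfies $f\overline A\subset C\subset A$. Choose a smooth function $\chi:P\to[0,1]$ equal to $1$ near $C$ and to $0$ near $P\setminus A$. Then $d\chi$ is supported in $\Sigma$. The function $e=\chi\circ f-\chi$ is nonnegative, is supported in $N$, and has $e(z)=1$.

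As $\partial O$ misses $N$, the form $\mathbf 1_O\,d\chi$ is smooth and closed. Let $\chi_z$ be a primitive of it on $P$. Then
$$\chi_z\circ f-\chi_z=\mathbf 1_O\,e,\tag{3}$$
because the two sides have the same differential and agree on the connected invariant set $O$.

The support of $d\chi_z$ lies within distance $1$ of $E\cap O$. By the claim, on any compact connected set containing $z$, only finitely many terms of
$$\phi_z(y)=\sum_{g\in G}\bigl(\chi_z(gy)-\chi_z(gz)\bigr)$$
are nonzero. So $\phi_z$ is smooth and $d\phi_z$ is $G$-invariant. By (3), $\phi_z\circ f\ge\phi_z$, with strict inequality near $z$.

Choose countably many points $z_i$ whose sets of strict inequality cover $P$. Let $\phi=\sum\varepsilon_i\phi_{z_i}$, with $\varepsilon_i>0$ small enough for convergence in $C^\infty_{\rm loc}$. Then $\phi\circ f>\phi$. Since $d\phi$ is $G$-invariant, each $\phi\circ g-\phi$ is a constant $\xi(g)$, and $\xi$ is a homomorphism.

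Finally, suppose $P/G$ is compact. By the claim, $d\chi_z$ has compact support, so $\chi_z$ is constant outside a compact set. Then $\int_P(\chi_z\circ f-\chi_z)\,\omega=0$, contradicting (3). ∎

## 4. A Poincaré–Birkhoff theorem

In an exact system, call $T\in G$ **fast** if there are a compact set $K$ and a constant $C>0$ such that, for infinitely many $k\ge1$,
$$f^nK\cap T^kK\ne\emptyset\quad\text{for some }0\le n\le Ck .$$

**Proposition 3.** *Let $(P,G,f)$ be an exact system. If $f$ has a fixed point and $T\in G$ is fast, then $T^{-1}f^q$ has a fixed point for every sufficiently large $q$.*

*Proof.* Let $q>C$, and suppose $h=T^{-1}f^q$ has no fixed point. Since $\Phi(h,T)=q\Phi(f,T)-\Phi(T,T)=0$, Proposition 2 applies to $(P,\langle T\rangle,h)$. It gives a function $\psi$ and a constant $a$ with $\psi\circ h>\psi$ and $\psi\circ T=\psi-a$. Thus
$$\psi\circ f^q>\psi-a.$$
Evaluating at a fixed point of $f$ gives $a>0$. Iterating gives $\psi\ge-an/q-O(1)$ on $f^nK$ for $n\ge0$, whereas $\psi\le-ak+O(1)$ on $T^kK$. Hence $k\le Ck/q+O(1)$ for infinitely many $k$, which is absurd. ∎

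## 5. Existence of a fast element

**Proposition 4.** *In the situation of Proposition 2, suppose that $P/G$ has finite area. Then some $T\in G$ with $\xi(T)>0$ is fast.*

*Proof.* Suppose not. We will find two orbits that cross, and follow their translates alternately to obtain a fast element. Note that $G$ is free, because $P/G$ is a noncompact surface.

Call $y\in P$ *typical* if its projection to $P/G$ is recurrent in both time directions and
$$\liminf_{|n|\to\infty}\phi(f^ny)/n>0.$$
Almost every point is typical. This follows from Poincaré recurrence and from Birkhoff's theorem for the positive function $\min(1,\phi\circ f-\phi)$ on $P/G$. Our supposition has the following consequence.

**(Escape)** *If $\xi(T)>0$ and $K$ is compact, a typical orbit visits $\bigcup_{k\in\mathbb Z} T^kK$ only finitely often.*

Indeed, $f^ny\in T^kK$ implies $k\xi(T)=\phi(f^ny)+O(1)$. So $k/n$ is bounded below by a positive constant when $|n|$ is large. Enlarging $K$ to contain $y$, we get $f^{|n|}K\cap T^{|k|}K\neq\emptyset$. Infinitely many visits would make $T$ fast.

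**Step 1: sinks and sources.** A *level line* is a noncompact component of a regular level set of $\phi$. Two level lines are equal or disjoint, $G$ permutes them, and an orbit meets each at most once. The two open sides of a level line are *half-planes*.

A half-plane $A$ is a *sink* if $fA\subset A$. A half-plane $B$ is a *source* if $f^{-1}B\subset B$. For a disjoint source and sink, write $B\Rightarrow A$ if $f^nB$ meets $A$ for some $n\ge0$, and hence for all larger $n$. We need three facts.

**(a)** *No $g\ne1$ in $G$ preserves a level line.*

Such a line $\ell$ would be a $g$-curve. Lemma 1, with $f$ and $g$ exchanged and $O=P$, would give $\ell\cap f\ell\ne\emptyset$. This contradicts $\phi\circ f>\phi$.

**(b)** *If $y$ is typical and $K$ is compact, the forward orbit of $y$ enters a sink whose closure misses $K$. Likewise, its backward orbit enters a source whose closure misses $K$.*

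Enlarge $K$ to a compact connected neighbourhood of $y$ containing $fy$. Take a regular value $c>\max_K\phi$. By recurrence, the forward orbit visits translates $gK$ with $\xi(g)$ arbitrarily large. So it visits one contained in a component $\Omega$ of $\{\phi>c\}$. The connected set $f\Omega\subset\{\phi>c\}$ meets $gK$, so $f\Omega\subset\Omega$.

Let $R$ be the component of $P\setminus\Omega$ containing $K$. The connected set $f^{-1}R$ misses $\Omega$ and contains $y$, so $f^{-1}R\subset R$. Every boundary curve of $\Omega$ separates $P$, so $R$ is a closed side of one such curve. Each side contains a half-orbit on which $\phi$ is unbounded, so the curve is not a circle. Thus $P\setminus R$ is the required sink. Reversing time gives the source.

**(c)** *If $B\Rightarrow A$, there is $u\in G$ with $\xi(u)>0$, $A\cup uB=P$ and $B\Rightarrow uA$.*

Take a typical point $y$ in a nonempty open set $B\cap f^{-n}A$. By recurrence, there are $m\ge n$ and $u\in G$ with $f^my\in u(B\cap f^{-n}A)$. We can take $\xi(u)$ positive and so large that $\partial A$ and $u\partial B$ lie on different levels. These two disjoint lines cut $P$ into three regions. The points $y$, $f^my$, $f^{m+n}y$ lie respectively in
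$$uB\setminus\overline A,\qquad uB\cap A,\qquad A\setminus u\overline B .$$
So these are the three regions, and $A\cup uB=P$. Finally, $uA\subset A$ and $f^{m+n}y\in uA$, so $B\Rightarrow uA$.

**Step 2: strips.** By (b), there is a sink $L$ with $P\setminus\overline L\Rightarrow L$. By (c), there is $T\in G$ with
$$\xi(T)>0,\qquad T\overline L\subset L,\qquad P\setminus\overline L\Rightarrow TL.\tag{4}$$
Put $\ell=\partial L$. The levels of the lines $T^k\ell$ tend to $\pm\infty$, so these lines form a locally finite family. They cut $P$ into strips $W_k=T^kL\setminus T^{k+1}\overline L$.

Join a point of $\ell$ to its $T$-image by a smooth simple arc $\Gamma_0$ across $W_0$. The line $\Gamma=\bigcup_kT^k\Gamma_0$ cuts each $W_k$ into two open *half-strips* $W_k^\pm$. By the Schoenflies theorem, there are topological coordinates in which $T$ is the unit horizontal translation and
$$T^k\ell=\{k\}\times\mathbb R,\qquad \Gamma=\mathbb R\times\{0\},\qquad W_k^\pm=(k,k+1)\times\mathbb R_\pm .$$

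*Claim. Almost every orbit meets only finitely many strips.*

By symmetry under time reversal, it suffices to show that the $f$-invariant set $Y$ of points whose orbit enters every $T^kL$ has measure zero.

Suppose $y\in Y\cap gY$ for some $g\in G$. We first show that $gT^k\ell$ meets $\Gamma$ for all large $k$. If it misses $\Gamma$, it is distinct from every $T^j\ell$, and hence disjoint from them. So it lies in one half-strip, as does one of its two sides. That side is not the sink $gT^kL$, because the orbit of $y$ enters this sink and eventually leaves every strip. For large $k$ it is not the other side either, because those sides exhaust $P$ as $k\to\infty$.

Thus, for each large $k$, some line $T^{-j}gT^k\ell$ meets $\Gamma_0$. These lines lie on regular levels in a single coset of $\xi(T)\mathbb Z$. Only finitely many level lines on those levels meet the compact set $\Gamma_0$. So two of our lines coincide, and (a) gives
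$$T^{-j}gT^k=T^{-j'}gT^{k'}\qquad\text{with }k\ne k'.$$
Applying $\xi$ gives $j-j'=k-k'$, so $g$ commutes with a nonzero power of $T$. As $G$ is free, $g$ belongs to the maximal cyclic subgroup $H$ containing $T$.

Now suppose $Y\cap K$ has positive measure for some compact $K$. By Poincaré recurrence, some typical $y\in Y$ satisfies $f^ny\in g_n(Y\cap K)$, with $g_n\in G$, for infinitely many $n$. Then $y\in Y\cap g_nY$, so $g_n\in H$. Since $\langle T\rangle$ has finite index in $H$, this contradicts (Escape). The claim follows.

**Step 3: two orbits that cross.** The map induced by $f$ on the annulus $P/\langle T\rangle$, still written $f$, preserves orientation and acts trivially on $\pi_1$. It therefore fixes both ends. Let $V$ be the part of the annulus below $\Gamma$. The function $e=\mathbf 1_V\circ f-\mathbf 1_V$ vanishes outside a compact set $K$. Stokes' theorem, with a primitive of $\omega$ on the annulus, gives
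$$\int e\,\omega=\pm\Phi(f,T)=0 .$$

By (Escape), a typical orbit changes sides of $\Gamma$ only finitely often. Together with Step 2, this shows that almost every orbit *goes from* a half-strip $W_i^\pm$ *to* a half-strip $W_j^\pm$ with $j\geq i$. That is, it lies in the first for all sufficiently negative times and in the second for all sufficiently positive times.

Let $J$ be the set of points of $K$ that never return to $K$ in positive time. Its iterates are disjoint and cover almost all of $K$, so
$$0=\int e\,\omega=\int_J\ \sum_{n\in\mathbb Z}e\circ f^n\ \omega .$$
The sum telescopes. It equals $1$ on orbits going from above $\Gamma$ to below, $-1$ on those going the opposite way, and $0$ on the others. So if one of these two passages occurs with positive measure, so does the other.

By (4), a set of orbits of positive measure goes from some $W_i^{s}$ to some $W_j^{t}$ with $j\ge i+2$, where $s,t\in\{+,-\}$. Let $\alpha$ be a typical one. Choose a second typical orbit $\beta$ as follows.

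- If $s=t$, take $\beta=T\alpha$. It goes from $W_{i+1}^s$ to $W_{j+1}^s$, and $i<i+1<j<j+1$.
- If $s\ne t$, take an orbit making the opposite passage. Translate it by a power of $T$ so that it goes from $W_{i+1}^{t}$ to some $W_l^{s}$. Then $i+1<j$ and $i<l$.

In both cases the four half-strips are distinct, and those of $\alpha$ alternate with those of $\beta$ in the cyclic order at infinity.

If a typical orbit ends in $W_k^\pm$, apply (b) with the compact set $T^k\Gamma_0$. The closure of the resulting sink misses this arc. It therefore misses the two level lines through the arc's endpoints, and so it lies in $W_k^\pm$. The same holds for sources.

Thus $\alpha$ and $\beta$ give $B\Rightarrow A$ and $B'\Rightarrow A'$, where the four half-planes have disjoint closures and satisfy:

**(Crossing)** *A path-connected set containing a half-plane in $B$ and one in $A$ meets every path-connected set containing a half-plane in $B'$ and one in $A'$.*

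Indeed, every half-plane contains a proper ray. So, in the coordinates of Step 2, the two sets contain paths across a large rectangle whose endpoints alternate on its boundary.

**Step 4: a staircase.** By (c), choose $u,v\in G$ with $\xi(u),\xi(v)>0$, and an integer $n\geq0$, such that
$$A\cup uB=P=A'\cup vB',\qquad f^nB\cap uA\ne\emptyset,\qquad f^nB'\cap vA'\ne\emptyset .$$
Let $g_0,g_1,g_2,g_3,\dots$ be $1,u,uv,uvu,\dots$, and put
$$(B_k,A_k,B_k',A_k')=\begin{cases}g_k(B,A,B',A')&k\text{ even},\\ g_k(B',A',B,A)&k\text{ odd}.\end{cases}$$
Each quadruple is disjoint and satisfies (Crossing). Moreover, $A_k\cup B'_{k+1}=P$ and $f^nB_k\cap A'_{k+1}\neq\emptyset$. The first of these relations gives
$$B_{k+1}\cup A_{k+1}\cup A'_{k+1}\subset A_k,\qquad B_k'\subset B'_{k+1}.$$

The sink $Q=v^{-1}A$ lies in $B'$, and hence in every $B_k'$. Choose a compact path $\sigma$ from $Q$ to $A'$ avoiding $A\cup B$. It avoids every $B_k$. All its forward images therefore meet $Q$ and avoid every $B_k$. Put
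$$Z_k=Q\cup f^{kn}\sigma\cup A_k' .$$
This set misses $B_k\cup B_{k+1}$.

We show by induction that $f^{kn}\sigma$ meets $A_k'$, so that $Z_k$ is path-connected. This holds for $k=0$. Assume it for $k$. The set $B_k\cup f^{-n}A'_{k+1}$ is path-connected and contains both $B_k$ and $A'_{k+1}\subset A_k$. By (Crossing), it meets $Z_k$. Hence $f^nZ_k$ meets $A'_{k+1}$. But $Q$ and $A_k'$ are sinks disjoint from $A_k$, so it is $f^{(k+1)n}\sigma$ that meets $A'_{k+1}$. This completes the induction.

Finally, choose a compact path $\kappa$ from $B_0$ to $B_1$ avoiding $A'\cup B'$. For even $k$, (Crossing) shows that $Z_k$ meets $B_k\cup g_k\kappa\cup B_{k+1}$. The only possible intersection is between $f^{kn}\sigma$ and $g_k\kappa$. Thus
$$f^{2mn}\sigma\cap(uv)^m\kappa\ne\emptyset\qquad\text{for all }m\geq0 .$$
So $uv$ is fast and $\xi(uv)>0$, contrary to our supposition. ∎

## 6. Removing fixed points

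Let $F$ be as in the theorem. All isotopies below are paths of homeomorphisms from the identity to $F$. We write $I(x)$ for the trajectory of $x$ under an isotopy $I$. Homotopies of paths fix endpoints.

If $S\ne S^2$, let $X_0=\emptyset$ and let $I_0$ have zero flux. If $S=S^2$, let $X_0$ consist of three fixed points and let $I_0$ fix them. Such an $I_0$ is obtained by composing any isotopy with a loop of Möbius transformations.

Suppose $I_n$ fixes a finite set $X_n$ pointwise. Let $C_n$ be the set of fixed points $x\notin X_n$ for which the loop $I_n(x)$ is contractible in $S\setminus X_n$. If $C_n=\emptyset$, keep $X_n$ and $I_n$ constant from then on. Otherwise choose $x_n\in C_n$ with
$$d(x_n,X_n)\ge\tfrac12\sup_{x\in C_n}d(x,X_n)$$
(any choice will do if $X_n=\emptyset$), and put $X_{n+1}=X_n\cup\{x_n\}$.

Evaluation at $x_n$ is a fibration from the group of homeomorphisms fixing $X_n$ pointwise to $S\setminus X_n$ (see [Bi, §4.1]). Lifting a contraction of $I_n(x_n)$ deforms $I_n$, through isotopies fixing $X_n$, to an isotopy $I_{n+1}$ fixing $X_{n+1}$. In particular,
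$$I_m(x)\simeq I_n(x)\ \text{ in }S\setminus X_n\qquad(m\ge n,\ x\notin X_n).\tag{5}$$

Let $X=\overline{\bigcup X_n}\subset\mathrm{Fix}(F)$. No point outside $X$ belongs to every $C_n$, since otherwise the $x_n$ would form an infinite uniformly separated subset of $S$. As $F\ne\mathrm{id}$, we can choose a component $U$ of $S\setminus X$.

**Proposition 5.** *We have $F(U)=U$, and $F|_U$ has a fixed point free lift $f$ to the universal cover $\tilde U$ that commutes with all deck transformations. For every $n$, a path from $y$ to $fy$ projects to a path homotopic in $S\setminus X_n$ to the corresponding $I_n$-trajectory.*

*Proof.* If $X$ is finite, lift the final isotopy. Suppose then that $X$ is infinite. We first find a path $\delta$ in $U$, from some point $z$ to $Fz$, that is homotopic to $I_n(z)$ in $S\setminus X_n$ for every $n$.

Some $p\in\partial U$ is not isolated in $X$. Otherwise $\overline U$ would be open, hence equal to $S$, and $X=\partial U$ would be finite. The derivative $DF(p)$ has eigenvalue $1$ and determinant $1$. It is therefore conjugate to matrices arbitrarily close to the identity. So, in a suitable chart, $F-\mathrm{id}$ is $\frac12$-Lipschitz on a round disc $\Delta'$ centred at $p$. Hence
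$$|Fz-z|\le\tfrac12|z-x|\qquad(z\in\Delta',\ x\in X\cap\Delta').$$
Let $\Delta$ be the concentric disc of half the radius. For $z\in\Delta$, the segment $[z,Fz]$ lies in $\Delta'$ and contains no point of $X$ other than possibly $z$. Fix $z\in U\cap\Delta$ and put $\delta=[z,Fz]\subset U$.

The straight-line homotopy and $I_n$ are two homotopies from the inclusion $\Delta\setminus X_n\to S\setminus X_n$ to the restriction of $F$. So the loop $I_n(z)\delta^{-1}$ commutes with the image of $\pi_1(\Delta\setminus X_n,z)$ in the free group $\pi_1(S\setminus X_n,z)$. Once $\Delta$ contains three points of $X_n$, this image is not cyclic, and so its centralizer is trivial. Thus $\delta\simeq I_n(z)$ for large $n$, and by (5) for all $n$.

Next, *a loop in $U$ that is contractible in every $S\setminus X_n$ is contractible in $U$.* To see this, enclose it in a compact connected subsurface $N\subset U$, and add to $N$ all complementary discs that miss $X$. For large $n$, every remaining complementary disc meets $X_n$. Then $\pi_1N\to\pi_1(S\setminus X_n)$ is injective by van Kampen's theorem.

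Since $z,Fz\in U$, we have $F(U)=U$. Let $f$ be the lift of $F|_U$ determined by a lift of $\delta$. Any lift of the inclusion $U\to S\setminus X_n$ to the universal covers intertwines $f$ with the lift of $F$ defined by $I_n$, because it does so at one point. This proves the last assertion.

For a loop $\gamma$ in $U$ based at $z$, the loop $\gamma\,\delta\,(F\gamma)^{-1}\delta^{-1}$ is contractible in every $S\setminus X_n$, and hence in $U$. So $f$ commutes with the deck transformations. Finally, a fixed point of $f$ would project to a point outside $X$ that lies in every $C_n$. ∎

## 7. Proof of the theorem

Put $S_0=S$ if $S\ne S^2$. On the sphere, put $S_0=S\setminus\{p_0\}$ for some $p_0\in X_0$. The universal cover of $S_0$ is a plane, on which $I_0$ defines an exact system. On the sphere, this holds because the deck group is trivial.

Let $f$ be given by Proposition 5, and let $G$ be the deck group of $\tilde U$. A lift of the inclusion $U\to S_0$ preserves the area forms and intertwines the lifts of $F$. It therefore carries the quadrilaterals defining $\Phi$ to such quadrilaterals of the same signed area. Hence $(\tilde U,G,f)$ is exact.

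By Proposition 2, $U$ is not compact, so $X\neq\emptyset$. By Proposition 4, there is a fast $T\in G$ with $\xi(T)>0$. Represent $T$ by a polygonal loop $\gamma$ in $U$. Since $\xi(T)\ne0$, this loop is not null-homologous in $U$.

*Claim. There is a surface $M$, equal to $S_0$ or to $S_0$ minus one point of $\bigcup X_n$, such that $\gamma$ is not contractible in $M$ and $M$ contains a point $b\in\bigcup X_n$.*

If $\gamma$ is not contractible in $S_0$, take $M=S_0$. Otherwise $\gamma$ bounds a singular disc in $S_0$. The degree of this disc is a locally constant function $w$ on $S\setminus\gamma$. It does not depend on the disc, since $\pi_2(S_0)=0$.

For any integer $c$, the regions of $S\setminus\gamma$, weighted by $w-c$, form a chain with boundary $\gamma$. If $w$ were equal to $c$ on all of $X$, this chain would miss $X$, and $\gamma$ would be null-homologous in $U$. So $w$ is not constant on $X$, nor on its dense subset $\bigcup X_n$.

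Choose $a\in\bigcup X_n$ with $w(a)\ne0$. On the sphere, $a\neq p_0$ because $w(p_0)=0$. Then $\gamma$ is not contractible in $M=S_0\setminus\{a\}$. The point $b$ exists because $\bigcup X_n$ has at least two points, and at least three on the sphere. This proves the claim.

For large $n$, the isotopy $I_n$ preserves $M$ and fixes $b$. It defines a lift $f_M$ of $F|_M$ to the plane $\tilde M$. This lift commutes with the deck group and has a fixed point. By (5) and the argument used for $U$, the resulting system is exact.

By Proposition 5, a lift of the inclusion $U\to M$ intertwines $f$ with $f_M$. It also intertwines $T$ with a deck transformation $T_M$, which is non-trivial by the claim. It maps compact sets to compact sets, so $T_M$ is fast.

In the surface group $\pi_1M$, write $T_M=T_0^m$, where $m\ge1$ and $T_0$ is not a proper power. Then $T_0$ is fast too. By Proposition 3, for every sufficiently large $q$ there is $\tilde x\in\tilde M$ with
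$$f_M^q\tilde x=T_0\tilde x .$$
Its projection $x$ is periodic under $F$, with period $r$ dividing $q$. Write $f_M^r\tilde x=g\tilde x$ for a deck transformation $g$. Then $T_0=g^{q/r}$, and so $r=q$. ∎

## References

[BCL] F. Béguin, S. Crovisier, F. Le Roux, *Fixed point sets of isotopies on surfaces*, J. Eur. Math. Soc. 22 (2020); arXiv:1610.00686.

[Bi] J. Birman, *Braids, Links, and Mapping Class Groups*, Ann. of Math. Studies 82, Princeton, 1974.

[Br] L. E. J. Brouwer, *Beweis des ebenen Translationssatzes*, Math. Ann. 72 (1912), 37–54.

[CKRTZ] B. Collier, E. Kerman, B. Reiniger, B. Turmunkh, A. Zimmer, *A symplectic proof of a theorem of Franks*, Compos. Math. 148 (2012); arXiv:1107.1282.

[Co] C. Conley, *Isolated Invariant Sets and the Morse Index*, CBMS Regional Conf. Ser. 38, AMS, 1978.

[Fa] A. Fathi, *An orbit closing proof of Brouwer's lemma on translation arcs*, Enseign. Math. 33 (1987), 315–322.

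[FH] J. Franks, M. Handel, *Periodic points of Hamiltonian surface diffeomorphisms*, Geom. Topol. 7 (2003), 713–756.

[FKLZ] M. Farber, T. Kappeler, J. Latschev, E. Zehnder, *Lyapunov 1-forms for flows*, Ergodic Theory Dynam. Systems 24 (2004); arXiv:math/0210473.

[Fr1] J. Franks, *Generalizations of the Poincaré–Birkhoff theorem*, Ann. of Math. 128 (1988), 139–151.

[Fr2] J. Franks, *Area preserving homeomorphisms of open surfaces of genus zero*, New York J. Math. 2 (1996), 1–19.

[Gi] V. Ginzburg, *The Conley conjecture*, Ann. of Math. 172 (2010), 1127–1180.

[GLP] P.-A. Guihéneuf, P. Le Calvez, A. Passeggi, *Area preserving homeomorphisms of surfaces with rational rotational direction*, Ann. H. Lebesgue 8 (2025), 329–372.

[Ha1] M. Handel, *Commuting homeomorphisms of $S^2$*, Topology 31 (1992), 293–303.

[Ha2] M. Handel, *A fixed-point theorem for planar homeomorphisms*, Topology 38 (1999), 235–264.

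[Hi] N. Hingston, *Subharmonic solutions of Hamiltonian equations on tori*, Ann. of Math. 170 (2009), 529–560.

[HLS] V. Humilière, F. Le Roux, S. Seyfaddini, *Towards a dynamical interpretation of Hamiltonian spectral invariants on surfaces*, Geom. Topol. 20 (2016), 2253–2334.

[Ja] O. Jaulent, *Existence d'un feuilletage positivement transverse à un homéomorphisme de surface*, Ann. Inst. Fourier 64 (2014), 1441–1476.

[L1] P. Le Calvez, *Une version feuilletée équivariante du théorème de translation de Brouwer*, Publ. Math. IHÉS 102 (2005), 1–98.

[L2] P. Le Calvez, *Periodic orbits of Hamiltonian homeomorphisms of surfaces*, Duke Math. J. 133 (2006), 125–184.

[LT] P. Le Calvez, F. Tal, *Forcing theory for transverse trajectories of surface homeomorphisms*, Invent. Math. 212 (2018), 619–729.
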